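# Sharp thresholds and stable limits for time-dependent averages of the stochastic heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the integral over $[-e^{\lambda t},e^{\lambda t}]$ of the solution to the stochastic heat equation with space-time white noise. For nonlinear coefficients, we prove the strong law down to Kim and Yi's weak-law threshold, and exponential convergence in total variation down to their central limit threshold. For the linear equation we find the limit law for every $\lambda>0$. It is $\alpha$-stable when $\lambda=\alpha^3/12<2/3$. We also describe both critical windows and find the exact exponential rate of normal approximation. The stable limits with $1<\alpha<2$ extend to a class of nonlinear equations.

## 1. Introduction and results

Let $u$ be the mild solution of
$$\partial_tu=\tfrac12\partial_x^2u+\sigma(u)\dot W,\qquad u(0,\cdot)=1,\qquad x\in\mathbb R,$$
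where $\dot W$ is space-time white noise. As in [KY], $\sigma$ is Lipschitz, $\sigma(0)=0$, and $|\sigma(z)|\ge c|z|$. Then $u$ is positive, stationary in $x$, and has mean one.

Put $m_p(t)=Eu(t,0)^p$. Let $\bar\gamma(p)$ and $\underline\gamma(p)$ be the upper and lower limits of $t^{-1}\log m_p(t)$. In the *linear case* $\sigma(z)=z$, both equal
$$\gamma(p)=(p^3-p)/24$$
by [GL]. Throughout, $L=L(t)$ satisfies $t^{-1}\log L\to\lambda\in(0,\infty)$, and
$$S_t=\int_{-L}^Lu(t,x)\,dx,\qquad V=\operatorname{Var}S_t,\qquad F_t=\frac{S_t-2L}{\sqrt V}.$$
We write $\mathcal N$ for a standard normal variable and $\Phi$ for its distribution function.

### Previous results

The best results we know are those of Kim and Yi [KY]. Set
$$\lambda_1=\bar\gamma'(1+),\qquad \lambda_3=\inf_{0<\epsilon<1}\Big\{\frac{2(\bar\gamma(2+\epsilon)-\underline\gamma(2))}{\epsilon}-\underline\gamma(2)\Big\}.$$

| Conclusion in [KY] | Holds for $\lambda$ above | Linear case |
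|---|---|---|
| $S_t/2L\to1$ in probability | $\lambda_1$ | $1/12$ |
| $S_t/2L\to1$ almost surely | $5\bar\gamma(4)/6$ | $25/12$ |
| $F_t\Rightarrow\mathcal N$ | $\lambda_3$ | $2/3$ |
| $d_{TV}(F_t,\mathcal N)\le Ce^{-ct}$ | $2^9\mathrm{Lip}_\sigma^4+\bar\gamma(4)-2\underline\gamma(2)$ | $514$ |

Their results also give $F_t\to0$ in probability in the linear case when $\lambda<2/3$, but no limit law in that range.

Stable limits are known for sums of independent random exponentials [BBM], whose phase diagram is the model for ours. Kim, Kim and Yi [KKY] recently proved them for a *time-independent* white noise potential. As recorded in [KT, KKY], they have long been expected for space-time white noise. The spectral method of [KKY] is not available in this setting.

### New results

Define
$$\kappa(\lambda)=\sup_{2<p\le3}\Big\{\frac p2\big(\lambda+\underline\gamma(2)\big)-\lambda-\bar\gamma(p)\Big\}.$$
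Note that $\kappa(\lambda)>0$ exactly when $\lambda>\lambda_3$.

**Theorem 1 (general $\sigma$).**

(a) If $\lambda>\lambda_1$, then $S_t/2L\to1$ almost surely.

(b) If $\lambda>\lambda_3$, then $d_{TV}(F_t,\mathcal N)\le e^{-\kappa(\lambda)t+o(t)}$.

For $0<\alpha<2$, let $\mathcal S_\alpha$ be the totally skewed stable variable with
$$\log Ee^{i\theta\mathcal S_\alpha}=\int_0^\infty\big(e^{i\theta x}-1-i\theta c_\alpha(x)\big)\,\alpha x^{-1-\alpha}dx.$$
Here $c_\alpha(x)$ is $0$, $\sin x$ or $x$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$.

**Theorem 2 (stable limits).** Let $\sigma(z)=z$ and $\lambda=\alpha^3/12$ with $0<\alpha<2$. Put
$$b_t=\inf\Big\{b:\ P\Big(\int_0^{t^3}u(t,x)\,dx>b\Big)\le \frac{t^3}{2L}\Big\}.$$
Then $(S_t-a_t)/b_t\Rightarrow\mathcal S_\alpha$. Here $a_t=0$ for $\alpha<1$, $a_t=2L$ for $\alpha>1$, and $a_t$ is given by (10) for $\alpha=1$. Moreover $\log b_t=(3\alpha^2-1)t/24+o(t)$, and the error is $O(\log t)$ if $L=e^{\lambda t}$.

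**Theorem 3 (nonlinear stable limits).** Suppose $\sup_{z\ge0}|\sigma(z)-z|<\infty$. Then $\bar\gamma=\underline\gamma=\gamma$ on $[1,\infty)$. If $\lambda=\alpha^3/12$ with $1<\alpha<2$, then $(S_t-2L)/b_t\Rightarrow\mathcal S_\alpha$ for some $b_t=e^{\gamma'(\alpha)t+o(t)}$.

**Theorem 4 (critical windows).** Let $\sigma(z)=z$ and $a\in\mathbb R$.

(a) If $\log L=t/12+a\sqrt t+o(\sqrt t)$, then $S_t/2L\to\Phi(2a)$ in probability.

(b) If $\log L=2t/3+a\sqrt t+o(\sqrt t)$, then $F_t\Rightarrow\Phi(a/\sqrt2)^{1/2}\mathcal N$.

**Theorem 5 (exact rate).** If $\sigma(z)=z$ and $\lambda>2/3$, then
$$-\lim_{t\to\infty}\frac1t\log d_{TV}(F_t,\mathcal N)=\kappa(\lambda)=\begin{cases}\frac23(\lambda+\frac13)^{3/2}-\lambda,&\lambda\le\frac{23}{12},\\[2pt] \frac\lambda2-\frac58,&\lambda\ge\frac{23}{12}.\end{cases}$$

Thus both thresholds and the rate in Theorem 1 are optimal in the linear case. For $\sigma(z)=z$ and $L=e^{\lambda t}$:

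- The weak and strong laws each hold if and only if $\lambda>1/12$.
- $F_t$ converges to $\mathcal N$, in law or in total variation, if and only if $\lambda>2/3$.
- If $\lambda=\alpha^3/12<1/12$, then $t^{-1}\log(S_t/2L)\to-(1-\alpha)^2(1+2\alpha)/24$ in probability. This gives the growth rate in the "transition range" left open in [KY].

We do not compute the polynomial prefactor of $b_t$, and we do not claim stable limits for arbitrary $\sigma$.

A stable limit requires ratios of tail probabilities up to a factor $1+o(1)$, which moment exponents alone do not give. The main new step, Proposition 10, obtains this precision from Ehrhard's inequality.

## 2. Preliminaries

Throughout, $t$ is large and $R=t^2$. We write $A\preceq B$ if $A\le t^CB$. A number is *negligible* if it is $O(e^{-ct^2})$. A random variable is negligible if each of its $L^k$ norms, $k<\infty$, is negligible.

Let $G_s$ be the heat kernel, $\mathcal F_s$ the filtration of the noise, and $m_p^*=\sup_{s\le t}m_p(s)$. We use the standard bounds $m_k(s)\le C_ke^{C_ks}$ and
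$$\|u(s,x)-u(r,x)\|_2^2\le Cm_2^*|s-r|^{1/2}\qquad(r,s\le t).\tag{1}$$

The next lemma is a version of the localization in [CJK].

**Lemma 6.** Let $\tilde u(s,x)$ be the conditional expectation of $u(s,x)$ given the noise in $\mathbb R_+\times[x-R,x+R]$. Then $u(s,x)-\tilde u(s,x)$ is negligible, uniformly in $x$ and $s\le t$.

*Proof.* Let $J=[x-R,x+R]$, and let $u^J$ solve the equation with noise $1_J\dot W$. Put $d(y)=\operatorname{dist}(y,J^c)$ and, for $k\ge2$,
$$D=\sup_{s,y}e^{d(y)-As}\|u(s,y)-u^J(s,y)\|_k.$$
This is finite for large $A$. The Burkholder and Minkowski inequalities, with $d(y)\le d(y')+|y-y'|$, give
$$D^2\le C(D^2+1)\int_0^\infty\!\!\int e^{-2Ar+2|z|}G_r(z)^2\,dz\,dr .$$
Hence $D\le1$ for some $A$ independent of $J$. At the point $(s,x)$ we get $\|u-\tilde u\|_k\le2\|u-u^J\|_k\le2e^{At-R}$. ∎

The field $\tilde u$ is nonnegative and stationary, with mean one. Its restrictions to sets at distance at least $2R$ are independent. A tilde on any quantity means that $u$ is replaced by $\tilde u$.

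**Lemma 7.** Let $1\le q\le2$, $s\le t$, $|w|\le1$ and $\|w\|_1\le e^{Ct}$. Let $g\ge0$ satisfy $|g(a)-g(b)|\le C(1+a+b)|a-b|$ on $\mathbb R_+$. Then, up to a negligible term,
$$E\Big|\int w(x)\big[g(u(s,x))-Eg(u(s,x))\big]dx\Big|^q\preceq\|w\|_1\,E[g(u(s,0))^q].$$

*Proof.* Replace $u$ by $\tilde u$ and cut $\mathbb R$ into intervals of length $2R$. The von Bahr–Esseen inequality states that $E|\sum\xi_j|^q\le2\sum E|\xi_j|^q$ for independent centered variables. Apply it separately to the even and the odd intervals, and use Jensen's inequality within each interval. ∎

For an interval $I$, put $\varphi_s^I=G_{t-s}*1_I$. Since $\|G_\tau*1_I-1_I\|_1\le C\sqrt\tau$, we have $\|\varphi^I_s-\varphi^I_r\|_2^2\le C|s-r|^{1/2}$. For $s\le t$ define the martingale
$$X_s^I=V^{-1/2}\int\varphi^I_s(y)(u(s,y)-1)\,dy=V^{-1/2}\int_0^s\!\!\int\varphi^I_r(y)\sigma(u(r,y))\,W(dr\,dy).$$
We omit the superscript when $I=[-L,L]$. Then $X_t=F_t$ and
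$$d\langle X\rangle_s=v_s\,ds,\qquad v_s=V^{-1}\int\varphi_s(y)^2\sigma(u(s,y))^2dy.$$
In particular, $V\sim2L\int_0^tE\sigma(u(s,0))^2ds$. We claim that
$$Lm_2^*\le CV,\qquad V\le C\sqrt t\,L\,m_2(s)\quad(t-1\le s\le t).\tag{2}$$
Let $\Theta(s)=\int_0^sm_2\ge s$. Itô's isometry gives
$$m_2(s)=1+\int_0^s\frac{E\sigma(u(r,0))^2}{\sqrt{4\pi(s-r)}}\,dr.$$
So $m_2(s)\ge c\Theta(s)/\sqrt s$. Iterating the identity once gives $m_2(s)\le C(1+\Theta(s))$, and therefore $\Theta(t)\le C\Theta(t-1)$. Since $V$ is comparable to $L\Theta(t)$, (2) follows.

## 3. Proof of Theorem 1(a)

Choose $\lambda_1<\lambda_-<\lambda<\lambda_+$, and $q\in(1,2]$ with $\bar\gamma(q)<(q-1)\lambda_-$. Fix $f\in C_c^2$ with $0\le f\le1$. For an integer $n$ and $K\in[e^{\lambda_-n},e^{\lambda_+n}]$, set
$$A_s=K^{-1}\int f(x/K)(u(s,x)-1)\,dx.$$
Lemma 7 gives $E|A_n|\le e^{-cn}$, uniformly in $K$.

By the weak form of the equation, $A_s$ is a continuous martingale plus
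$$D_s=\frac1{2K^3}\int_0^s\!\!\int f''(x/K)u(r,x)\,dx\,dr.$$
Since $E\sup_{s\le n}|D_s|\le CnK^{-2}$, Doob's inequality yields
$$P\big(\sup_{s\le n}|A_s|>\epsilon\big)\le C\epsilon^{-1}e^{-cn}.$$

Fix $\eta>0$. Only $O(n)$ of the allowed $K$ are powers of $1+\eta$. By Borel–Cantelli, the maximum of $\sup_{s\le n}|A_s|$ over these $K$ tends to zero almost surely.

For $t\in[n-1,n]$, choose such a $K$ with $K\le L(t)<(1+\eta)K$. Use two functions $f_-\le1_{[-1,1]}$ and $f_+\ge1_{[-1-\eta,1+\eta]}$ with integrals $2+O(\eta)$. Since $u\ge0$, we get $\limsup|S_t/2L-1|\le C\eta$ almost surely. Let $\eta\downarrow0$. ∎

## 4. Proof of Theorem 1(b)

Fix $p\in(2,3]$ for which the expression defining $\kappa$ is positive, and put $\Lambda=Lm_p^*V^{-p/2}$. By (2),
$$e^{-Ct}\le\Lambda\le\exp\Big(-t\Big[\frac p2(\lambda+\underline\gamma(2))-\lambda-\bar\gamma(p)\Big]+o(t)\Big).$$
It suffices to prove $d_{TV}(F_t,\mathcal N)\preceq\Lambda$. Set $\eta=t^{-4}$ and $\delta=\exp(-t^{3/2})$.

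Suppose $s\in[t-1,t]$, $0\le w\le1$ and $L/t^3\le\|w\|_1\le2L$. By (2), $V^{-1}\int w\,\sigma(u(s,\cdot))^2$ has mean at least $4\eta$. Lemma 7 with $q=p/2$ gives
$$P\Big(V^{-1}\int w\,\sigma(u(s,\cdot))^2<2\eta\Big)\preceq\Lambda.\tag{3}$$

**Step 1: low frequencies.** Let $a(s)=\int_0^sEv_r\,dr$, so that $a(t)=1$. Itô's formula gives
$$Ee^{i\theta F_t}-e^{-\theta^2/2}=-\frac{\theta^2}2\int_0^te^{-\theta^2(1-a(s))/2}E\big[(v_s-Ev_s)e^{i\theta X_s}\big]ds.$$
Replace $u$ by $\tilde u$ in the last expectation. This costs $1+|\theta|$ times a negligible term.

Fix $y$ and let $\zeta=\sigma(\tilde u(s,y))^2-E\sigma(\tilde u(s,y))^2$. Write $\tilde X_s=X'+X''$, where $X''$ is the part of the spatial integral within distance $2R$ of $y$. Since $X'$ is independent of $\zeta$, Hölder's inequality gives
$$|E\zeta e^{i\theta\tilde X_s}|\le E|\zeta||e^{i\theta X''}-1|\le2|\theta|^{p-2}\|\zeta\|_{p/2}\|X''\|_p^{p-2}\preceq|\theta|^{p-2}m_p^*V^{1-p/2}.$$
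Integrating against $V^{-1}\varphi_s(y)^2dy\,ds$, we obtain
$$|Ee^{i\theta F_t}-e^{-\theta^2/2}|\preceq(1+|\theta|)^3\Lambda.\tag{4}$$

**Step 2: $Ee^{i\theta F_t}$ is uniformly negligible for $t^{10}\le|\theta|\le\delta^{-2}$.** Divide $[-L,L]$ into $n=\lceil t^2\rceil$ equal intervals $I_j$, with middle thirds $I_j'$. Let $\mathcal G$ be generated by the noise outside $\bigcup I_j'$, and put $\chi_j=E[\exp(i\theta\tilde X_t^{I_j})\mid\mathcal G]$.

The variables $\tilde X^{I_j}_t$ are conditionally independent given $\mathcal G$. Also, $\chi_j$ depends only on the noise within distance $R$ of $I_j$. Hence
$$|Ee^{i\theta\tilde F_t}|\le\prod_{j\text{ even}}E|\chi_j|.$$
It is enough to show $E|\chi_j|\le1/2$.

We freeze the coefficient, as in [FP]. Let $h=|\theta|^{-3/2}$. By (1), (2) and Itô's isometry,
$$\Big\|X_t^{I_j}-X_{t-h}^{I_j}-V^{-1/2}\int_{t-h}^t\int_{I_j}\sigma(u(t-h,y))\,W(ds\,dy)\Big\|_2\le Ch^{3/4}.$$
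Condition on $\mathcal G\vee\mathcal F_{t-h}$. The part of the last term over $I_j'$ is then Gaussian with variance $hV^{-1}\int_{I_j'}\sigma(u(t-h,\cdot))^2$. The rest of that term is measurable, as is $X_{t-h}^{I_j}$. By (3),
$$E|\chi_j|\le C|\theta|^{-1/8}+e^{-\eta|\theta|^{1/2}}+o(1)\le\tfrac12 .$$

**Step 3: the smoothed law.** Take $\mathcal N,\mathcal N'$ standard normal and independent of each other and of the noise. By Steps 1 and 2 and Fourier inversion, the densities of $F_t+\delta\mathcal N'$ and $\mathcal N+\delta\mathcal N'$ differ uniformly by $\preceq\Lambda$. The second law has negligible mass outside $[-t,t]$. Integrating the positive part of the second density minus the first gives
$$d_{TV}(F_t+\delta\mathcal N',\mathcal N+\delta\mathcal N')\preceq\Lambda.$$

**Step 4: removing the smoothing.** By (1), (2) and Cauchy–Schwarz, $E|v_s-v_r|\le C|s-r|^{1/4}$. Put
$$h_k=2^{-k}\delta,\qquad t_k=t-h_k,\qquad \Omega_k=\{\min_{j\le k}v_{t_j}\ge\eta\},\qquad \Omega_\infty=\bigcap_k\Omega_k.$$
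By (3),
$$P(\Omega_\infty^c)\le P(v_{t_0}<2\eta)+\eta^{-1}\sum_kE|v_{t_{k+1}}-v_{t_k}|\preceq\Lambda .$$

Let $f$ be continuous with $0\le f\le1$, and set $g(x,a)=Ef(x+\sqrt a\,\mathcal N)$. Then $\partial_ag=\frac12\partial_x^2g$ and $|\partial_ag|\le C/a$. Define
$$T_k=E[1_{\Omega_k}g(X_{t_k},h_kv_{t_k})].$$
Apply Itô's formula to $g(X_s,(t-s)v_{t_k})$ on $[t_k,t_{k+1}]$. On $\Omega_k$, its drift is bounded by $C|v_s-v_{t_k}|/(\eta h_{k+1})$. On $\Omega_{k+1}$, replacing $v_{t_k}$ by $v_{t_{k+1}}$ at the endpoint costs at most $C|v_{t_{k+1}}-v_{t_k}|/\eta$. Thus
$$|T_{k+1}-T_k|\le Ch_k^{1/4}/\eta+P(\Omega_k\setminus\Omega_{k+1}).$$

Since $T_k\to E[1_{\Omega_\infty}f(F_t)]$, summing gives
$$d_{TV}(F_t,F')\preceq\Lambda,\qquad\text{where } F'=X_{t_0}+\sqrt{\delta v_{t_0}}\,\mathcal N.$$
The bound on $\partial_ag$ also gives
$$d_{TV}(F',F'+\delta\mathcal N')\le P(v_{t_0}<\eta)+C\delta/\eta,\qquad d_{TV}(\mathcal N,\mathcal N+\delta\mathcal N')\le C\delta^2.$$
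Convolution does not increase total variation distance. Step 3 and the triangle inequality therefore finish the proof. ∎

## 5. Moments and tails in the linear case

In this section $\sigma(z)=z$. Extend the noise to negative times, and let $Z(s,y;t,x)$ be the fundamental solution. We use the following standard facts [AKQ, AJRS].

- $Z$ is positive, translation invariant in law, and satisfies the Chapman–Kolmogorov identity. It depends only on the noise in $[s,t]$.
- The solution started from $f$ at time $s$ is $\int f(y)Z(s,y;t,x)\,dy$.
- The field $y\mapsto\int Z(s,y;t,x)\,dx$ is the solution at time $t-s$, started from $1$, for the time-reversed noise.
- The law of $Z(s,y;t,x)/G_{t-s}(x-y)$ depends only on $t-s$. We denote its $p$th moment, which is finite, by $z_p(t-s)$.

Write $Z_t(x)=Z(0,0;t,x)$. Das and Tsai [DT] proved the next estimate up to constant factors. We need the asymptotic equality, so we include a short proof.

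**Lemma 8.** Locally uniformly in $p>0$,
$$z_p(t)\sim\Gamma(p+1)p^{-3/2}(2\pi t)^{(p-1)/2}e^{\gamma(p)t}.$$

*Proof.* Let $(\mathfrak a_k)$ be the Airy point process. The formula of [ACQ], in the form of [BG, Theorem 2.1], states that for $\theta\ge0$,
$$E\exp\big(-\theta e^{t/24}Z_t(0)\big)=E\prod_k\big(1+\theta e^{(t/2)^{1/3}\mathfrak a_k}\big)^{-1}.$$
So $e^{t/24}Z_t(0)$ has the law of $\sum\xi_k$, where $\xi_k=\mathbf e_ke^{(t/2)^{1/3}\mathfrak a_k}$ and the $\mathbf e_k$ are independent standard exponentials.

The Airy kernel satisfies $\int e^{cx}K(x,x)dx=e^{c^3/12}/(2\sqrt\pi c^{3/2})$ [BG, Section 3]. Hence
$$\mu(p):=E\sum\xi_k^p=\Gamma(p+1)p^{-3/2}(2\pi t)^{-1/2}e^{p^3t/24}.$$
For a fixed integer $n\ge\max(p,2)$,
$$\sum\xi_k^p-\sum_{j\ne k}(\xi_j\xi_k)^{p/2}\le\max\xi_k^p\le\Big(\sum\xi_k\Big)^p\le\Big(\sum\xi_k^{p/n}\Big)^n.$$

Expand the right side. Apart from $\sum\xi_k^p$, each outer expression consists of finitely many sums of $\prod_i\xi_{k_i}^{p_i}$ over distinct indices. Each product has at least two factors, with $p_i\ge p/n$ and $\sum p_i=p$. By Hadamard's inequality for the correlation determinants, such a sum has mean at most $\prod\mu(p_i)$. This is exponentially smaller than $\mu(p)$, because $\sum p_i^3\le(1-1/n)^2p^3$. ∎

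**Lemma 9.** Let $\nu$ be a probability measure on $[0,t^4]$, and let $Y=\int u(t,x)\,\nu(dx)$. Uniformly in $\nu$ and locally uniformly in $p>0$,
$$EY^p=t^{O(1)}e^{\gamma(p)t}.$$

*Proof.* The variable $Y$ is an average of normalized kernels $Z/G$. Jensen's inequality gives $EY^p\le z_p(t)$ for $p\ge1$, and the reverse for $p\le1$.

For the other two bounds, put $B_j=\int_j^{j+1}u(t,x)dx$ and
$$T_a=\iint G_1(y-a)Z(0,y;t,x)G_1(x)\,dy\,dx.$$
Given the noise in $[0,t]$, the ratio $Z(-1,a;t+1,0)/T_a$ is an average of products of two independent normalized kernels. Therefore
$$G_{t+2}(a)^pz_p(t+2)\le z_p(1)^2ET_a^p\qquad(p\ge1),$$
with the reverse inequality for $p\le1$. Also,
$$T_0\le C\sum_je^{-|j|}B_j,\qquad B_0\le C\sum_{a\in\mathbb Z}T_a.$$
For $p\ge1$, Minkowski's inequality now gives $z_p(t+2)\preceq EB_0^p$. For $p\le1$, subadditivity of $x^p$ gives $EB_0^p\preceq z_p(t+2)$.

Finally, consider $Y$ at time $t+1$. Its conditional mean given $\mathcal F_t$ is $\int u(t,x)(G_1*\nu)(x)dx$. This is at least $t^{-5}B_j$ for some nonrandom $j$. It is at most $\sum c_jB_j$, where $c_j=\sup_{[j,j+1]}G_1*\nu$ and $\sum c_j^p\preceq1$. Conditional Jensen and Lemma 8 finish the proof. ∎

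For $\rho>-1/24$, put $I(\rho)=\frac1{12}(8\rho+\frac13)^{3/2}$. If $\rho=\gamma'(p)$ with $p>0$, then
$$I(\rho)=\max_{q>0}(q\rho-\gamma(q))=p^3/12,\qquad I'(\rho)=p.$$

**Proposition 10.** Let $Y$ be as in Lemma 9, and fix $x\in\mathbb R$. Uniformly in $\nu$ and for $r/t$ in compact subsets of $(-1/24,\infty)$,
$$P(\log Y>r)=t^{O(1)}e^{-tI(r/t)},\tag{5}$$
$$\frac{P(\log Y>r+x)}{P(\log Y>r)}=e^{-xI'(r/t)}+o(1).\tag{6}$$

*Proof.* **Concavity.** Ehrhard's inequality [E] states that, for convex sets $A,B\subset\mathbb R^n$, $\theta\in(0,1)$ and standard Gaussian measure $\mathsf P$,
$$\Phi^{-1}\mathsf P(\theta A+(1-\theta)B)\ge\theta\,\Phi^{-1}\mathsf P(A)+(1-\theta)\,\Phi^{-1}\mathsf P(B).$$
Thus $r\mapsto\Phi^{-1}\mathsf P(f\le r)$ is concave when $f$ is convex. This consequence is used for lower tails in [PV] and for polymer partition functions in [LX].

Let $(e_i)$ be an orthonormal basis of $L^2((0,t)\times\mathbb R)$ consisting of smooth compactly supported functions. Put $Y_n=E[Y\mid W(e_1),\dots,W(e_n)]$. Let $B$ be an independent Brownian motion with initial law $\nu$, and let $\beta_i=\int_0^te_i(s,B_{t-s})ds$. Then, as in the construction of [QRV],
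$$Y_n=E^B\exp\sum_{i\le n}\big(\beta_iW(e_i)-\beta_i^2/2\big).$$
To check this, test both sides against $e^{W(h)-\|h\|^2/2}$ for $h$ in the span of $e_1,\dots,e_n$. Both give $E^B\exp\int_0^th(s,B_{t-s})ds$. For the left side, this follows from the mild equation and the Feynman–Kac formula.

By Hölder's inequality, $\log Y_n$ is a convex function of a standard Gaussian vector. Also $Y_n\to Y$ almost surely. Pass to the limit at continuity points and use right continuity. It follows that
$$\psi(r)=\Phi^{-1}\big(P(\log Y\le r)\big)$$
is concave wherever it is finite.

**Proof of (5).** Put $p=I'(r/t)$. The upper bound follows from Markov's inequality and Lemma 9.

Let $P_p$ be the measure with density $Y^p/EY^p$. For small $|\theta|$, Lemma 9 gives
$$E_pe^{\theta(\log Y-r)}\le t^Ce^{C\theta^2t}.$$
Take $\theta=\pm\sqrt{(\log t)/t}$. Then $|\log Y-r|\le C\sqrt{t\log t}$ with $P_p$-probability at least $1/2$. So some interval $(r_1,r_1+1]$ with $|r_1-r|\le C\sqrt{t\log t}$ contains $\log Y$ with $P_p$-probability at least $1/t$. Consequently
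$$P(\log Y>r_1)\ge t^{-C}e^{\gamma(p)t-pr_1}\ge t^{-C}e^{-tI(r_1/t)}.$$

Applied on a slightly larger compact set, these bounds show that $\psi$ is finite in the range considered. Put $\psi_0(r)=\sqrt{2tI(r/t)}$ and $\epsilon_t=t^{-1/2}\log t$. Since $-\log(1-\Phi(z))=z^2/2+O(\log z)$, we have shown
$$\psi\ge\psi_0-C\epsilon_t\ \text{ throughout the range},\qquad\psi(r_1)\le\psi_0(r_1)+C\epsilon_t.$$
As $\psi_0''=O(t^{-3/2})$, concavity gives
$$\psi(r)\le2\psi(r_1)-\psi(2r_1-r)\le\psi_0(r)+C\epsilon_t.$$
Thus $\psi=\psi_0+O(\epsilon_t)$, which is (5).

**Proof of (6).** Let $x\neq0$. By concavity, $(\psi(r+x)-\psi(r))/x$ lies between the slopes of the chords over $[r-t^{3/4},r]$ and $[r,r+t^{3/4}]$. Both slopes are $\psi_0'(r)+O(t^{-3/4})$. Hence
$$\psi(r+x)^2-\psi(r)^2=2x\psi_0(r)\psi_0'(r)+o(1)=2xI'(r/t)+o(1).$$
Now use $1-\Phi(z)\sim e^{-z^2/2}/(z\sqrt{2\pi})$. ∎

## 6. Proof of Theorem 2

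For $\ell\in\{t^3,2R\}$, put $Y_\ell=\int_0^\ell u(t,x)dx$. By Lemma 9 and Proposition 10, the following holds for $p$ near $\alpha$, along any sequence with $r/t\to\gamma'(p)$:
$$EY_\ell^p=e^{\gamma(p)t+o(t)},\quad P(\log Y_\ell>r)=e^{-p^3t/12+o(t)},\quad\frac{P(\log Y_\ell>r+x)}{P(\log Y_\ell>r)}\to e^{-px}.\tag{H}$$
The convergence proof uses only (H), localization, positivity, stationarity and mean one.

**Independent blocks.** Let $N=\lfloor2L/(t^3+2R)\rfloor$, so that $N\sim2L/t^3$. Fix either value of $\ell$, write $Y=Y_\ell$, and put
$$b=\inf\{x:P(Y>x)\le t^3/2L\}.$$
By (H), $\log b=\gamma'(\alpha)t+o(t)$. If $L=e^{\lambda t}$, then (5) improves the error to $O(\log t)$. The ratio limit in (H) gives
$$NP(Y>xb)\to x^{-\alpha}\qquad(x>0).\tag{7}$$

For any $0<\alpha_-<\alpha<\alpha_+$, we also have
$$NP(Y>xb)\le C\max(x^{-\alpha_-},x^{-\alpha_+})\qquad\text{for all }x>0.\tag{8}$$
Indeed, the ratio limit holds along all sequences, so it is locally uniform in $r/t$. Iterating it in unit steps proves (8) for $|\log x|\le\eta t$, if $\eta$ is small. For the remaining $x$, Markov's inequality gives the bound $Nb^{-\alpha}x^{-\alpha}EY^\alpha=e^{o(t)}x^{-\alpha}$, because $\lambda+\gamma(\alpha)=\alpha\gamma'(\alpha)$. This implies (8) there too.

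The function $e^{i\theta x}-1-i\theta c_\alpha(x)$ is $O(x\wedge1)$, $O(x^2\wedge1)$ or $O(x^2\wedge x)$ in the three cases. Taking $\alpha_\pm$ close to $\alpha$, (7) and (8) yield
$$NE\big[e^{i\theta Y/b}-1-i\theta c_\alpha(Y/b)\big]\to\log Ee^{i\theta\mathcal S_\alpha}.$$
Taking instead $\alpha_+\in(\alpha\vee1,2)$, (8) gives
$$|Ee^{i\theta Y/b}-1|\le CE[(Y/b)\wedge1]=O(N^{-1/\alpha_+})=o(N^{-1/2}).$$
Therefore independent copies $Y^{(j)}$ of $Y$ satisfy
$$b^{-1}\sum_{j\le N}Y^{(j)}-NEc_\alpha(Y/b)\Rightarrow\mathcal S_\alpha.\tag{9}$$

**Short blocks have a smaller scale.** From now on write $Y,b$ for $\ell=t^3$, and $Y',b'$ for $\ell=2R$. The interval $[0,t^3]$ contains $k=\lfloor t/4\rfloor$ intervals of length $2R$ at mutual distance at least $2R$. By (7), each of their localized integrals exceeds $b'/2$ with probability at least $1/(2N)$. By independence and positivity, up to a negligible term,
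$$P(Y>b'/3)\ge1-(1-1/(2N))^k.$$
Hence $NP(Y>b'/3)\to\infty$. Comparing with (7) gives $b'/b\to0$.

**Conclusion.** Divide $[-L,L]$ into $N$ long and $N$ short blocks in alternation, and a remainder of length less than $t^3+2R$. By (7), the remainder contributes $o_P(b)$.

The localized long blocks are independent, and so are the localized short blocks. Localization errors are negligible even after summing and dividing by $b$ or $b'$. So (9) applies to each family. Since $b'/b\to0$, we obtain $(S_t-a_t)/b\Rightarrow\mathcal S_\alpha$ with
$$a_t=N\big(b\,Ec_\alpha(Y/b)+b'\,Ec_\alpha(Y'/b')\big).\tag{10}$$
For $\alpha<1$ this is zero. For $\alpha>1$ it is $2L+O(t^3)=2L+o(b)$. ∎

## 7. Proof of Theorem 3

Keep $Z$ for the linear kernel. Let $u^s(t,x)=\int u(s,y)Z(s,y;t,x)\,dy$, and put $w=u-u^s$. Then $w$ vanishes at time $s$ and solves the heat equation with noise term $(w+\sigma(u)-u)\dot W$. Since $\sigma(u)-u$ is bounded, the standard moment bound gives
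$$\|w(s+\tau,x)\|_k\le C_ke^{C_k\tau}\qquad\text{uniformly in }s.\tag{11}$$

**Moment exponents.** Fix $p>1$. By (11) and Minkowski's inequality,
$$\|u(s+T,0)\|_p\le z_p(T)^{1/p}\|u(s,0)\|_p+C_T.$$
Iterating and then letting $T\to\infty$ gives $\bar\gamma(p)\le\gamma(p)$.

For the lower bound put $h(s)=\|\int_0^1u(s,x)dx\|_p$. We first show that $h(s)\to\infty$. Take $f(x)=\cos^4(ax)1_{|ax|\le\pi/2}$, so that $f''\ge-4a^2f$, and put $H_s=\int f(x)u(s,x)dx$. Cauchy–Schwarz gives $d\langle H\rangle_s\ge caH_s^2\,ds$. By Itô's formula,
$$\frac d{ds}EH_s^p\ge(c_pa-2pa^2)EH_s^p.$$
For small $a$ this forces $EH^p_s\to\infty$, and hence $h(s)\to\infty$.

Next, superadditivity of $x^p$ and stationarity give
$$E\Big(\int_0^1u^s(s+T,x)dx\Big)^p\ge\sum_jE\Big(\int_0^1u(s,y)\int_j^{j+1}Z(s,y;s+T,x)\,dx\,dy\Big)^p.$$
Apply Hölder's inequality to the terms with $|j|\le T^2$. This bounds the sum below by $T^{-C}$ times the $p$th moment with $x$ integrated over the union of those intervals.

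For large $T$, extending that integral to $\mathbb R$ changes its $L^p$ norm by at most $e^{-cT^3}h(s)$. Lemma 9, applied conditionally on $\mathcal F_s$, and (11) now give
$$h(s+T)\ge T^{-C}e^{\gamma(p)T/p}h(s)-C_T.$$
Since $h(s)\to\infty$, we may iterate and then let $T\to\infty$. As $h^p\le m_p$, we conclude that both $h(t)^p$ and $m_p(t)$ equal $e^{\gamma(p)t+o(t)}$.

**Reduction to a product field.** Put $\tau=\epsilon t$, $s=t-\tau$, and $U(y)=\int Z(s,y;t,x)\,dx$. By (11) and Itô's isometry,
$$\Big\|\int_{-L}^Lw(t,x)dx\Big\|_2\le C\sqrt L\,e^{C\epsilon t}.$$
Since $EZ=G$, we also have
$$E\Big|\int_{-L}^Lu^s(t,x)dx-\int_{-L}^Lu(s,y)U(y)dy\Big|\le C\sqrt t.$$
For $1<\alpha<2$ we have $\lambda/2<\gamma'(\alpha)$. Fix $\epsilon$ so small that both errors are exponentially smaller than $e^{\gamma'(\alpha)t}$.

The field $u(s,y)U(y)$ is positive and stationary, with mean one. Lemma 6 localizes both factors. By Section 6, it remains to verify (H) for this field.

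**Verification of (H).** Write
$$Y_\ell=\int_0^\ell u(s,y)U(y)\,dy=m\int U\,d\nu,\qquad m=\int_0^\ell u(s,y)\,dy.$$
Here $\nu$ is an $\mathcal F_s$-measurable probability measure, and $U$ is independent of $\mathcal F_s$. Lemma 9 gives $E[Y_\ell^p\mid\mathcal F_s]=m^pt^{O(1)}e^{\gamma(p)\tau}$. Hence $EY_\ell^p=e^{\gamma(p)t+o(t)}$ for every $p>1$. The second part of (H) follows by the usual Gärtner–Ellis tilting argument.

Let $r/t\to\rho=\gamma'(p)$, and fix $x$ and a small $\eta>0$. Using moments of $m$ of orders slightly above and below $p$,
$$\begin{aligned}P\big(\log Y_\ell>r-|x|,\ |\log m-\rho s|>\eta t\big)&\le e^{-pr+\gamma(p)\tau+o(t)}E\big[m^p;\,|\log m-\rho s|>\eta t\big]\\&\le e^{-(I(\rho)+c_\eta)t}\end{aligned}$$
for some $c_\eta>0$. This event therefore does not affect the ratio in (H).

When $|\log m-\rho s|\le\eta t$, we have $(r-\log m)/\tau=\rho+O(\eta/\epsilon)+o(1)$. By (6), which is uniform in $\nu$, the conditional tail ratio given $\mathcal F_s$ is then $e^{-px}+O(\eta/\epsilon)+o(1)$. Take expectations and let $\eta\downarrow0$. This proves (H). ∎

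## 8. Proof of Theorem 4

Let $k=1$ in case (a) and $k=2$ in case (b). Thus $\log L=k^3t/12+a\sqrt t+o(\sqrt t)$.

The total mass $M_t=\int Z_t$ has the law of $u(t,0)$. It is a martingale with $M_0=1$ and $d\langle M\rangle_t=(\int Z_t^2)\,dt$. Put $n_k(t)=E\int Z_t^k$. Then $n_1=m_1=1$, and Lemma 8 gives
$$n_2(t)\sim\tfrac12e^{t/4},\qquad m_2(t)=1+\int_0^tn_2\sim2e^{t/4}.$$

**Step 1: regularity.** Let $A_\delta f(x)=\delta^{-1}\int_x^{x+\delta}f$. There is a function $\omega$, with $\omega(\delta)\to0$ as $\delta\to0$, such that for $t\ge2$,
$$E\int|Z_t-A_\delta Z_t|^k\le\omega(\delta)n_k(t),\qquad E|u(t,x)-A_\delta u(t,x)|^k\le\omega(\delta)m_k(t).\tag{12}$$
To see this, put $d_\epsilon(y)=\|Z_1(y+\epsilon)-Z_1(y)\|_2$. By $L^2$ continuity and Gaussian domination, $\int d_\epsilon\to0$. For $f_t=Z_t$ or $u(t,\cdot)$, Chapman–Kolmogorov gives
$$\|f_t(x+\epsilon)-f_t(x)\|_k\le\int\|f_{t-1}(y)\|_k\,d_\epsilon(x-y)\,dy.$$
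Young's inequality and averaging over $\epsilon\le\delta$ prove (12).

We will combine (12) with the following fact for $f\ge0$:
$$f^k\le2^k|f-A_\delta f|^k\quad\text{wherever }f>2A_\delta f.\tag{13}$$

**Step 2: truncated moments.** We claim that if $\log K=\gamma'(k)t+c\sqrt t+o(\sqrt t)$, then
$$E(u(t,0)\wedge K)^k/m_k(t)\to\Phi(2c/\sqrt k).\tag{14}$$
Consider the probability measure $Q_t=n_k(t)^{-1}Z_t(x)^k\,dx\,dP$. Under $Q_t$, the point $x$ is centered Gaussian with variance $t/k$. The variable $\log(Z_t(x)/G_t(x))$ has moment generating function $z_{k+\theta}(t)/z_k(t)$. Lemma 8 therefore gives, under $Q_t$,
$$\big(\log Z_t(x)-\gamma'(k)t\big)/\sqrt t\Rightarrow\tfrac12\sqrt k\,\mathcal N.$$

By (12) and (13) with $\delta=2t^{-2}$, we have $Q_t(Z_t(x)>t^2M_t)\to0$. In the other direction,
$$Q_t(M_t>t^2Z_t(x))\le Q_t(|x|>t)+2t^{1-2k}m_k(t)/n_k(t)\to0.$$
So $\log M_t$ satisfies the same limit theorem under $Q_t$.

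For $k=1$, (14) now follows from $Q_t(M_t\le K)=E[M_t;M_t\le K]$ and
$$y1_{y\le K}\le y\wedge K\le y1_{y\le tK}+y/t.$$

For $k=2$, let $f_K(y)=y^2$ for $y\le K$, and $f_K(y)=2Ky-K^2$ otherwise. Itô's formula gives
$$Ef_K(M_t)=1+\int_0^tn_2(s)\,Q_s(M_s\le K)\,ds.$$
The measures $n_2(t-\tau)d\tau/m_2(t)$ converge in total variation to $\frac14e^{-\tau/4}d\tau$. Hence $Ef_K(M_t)/m_2(t)\to\Phi(\sqrt2c)$. Now (14) follows from
$$f_{K/t}(y)-2y^2/t\le(y\wedge K)^2\le f_K(y).$$

**Step 3: a critical law of large numbers.** Put $D=(Lm_k(t))^{1/k}$. Then $\log D=\gamma'(k)t+(a/k)\sqrt t+o(\sqrt t)$. Let $\mathcal E$ be the event that
$$\int_j^{j+2}u(s,x)dx\le tD\qquad\text{for all }s\le t\text{ and all integers }|j|\le L+1.$$
Each of these integrals is at most $C\sqrt t\,E[\int_j^{j+2}u(t,x)dx\mid\mathcal F_s]$. Doob's inequality and a union bound give $P(\mathcal E^c)\le Ct^{-k/2}$.

Set $H_s=(2Lm_k(s))^{-1}\int_{-L}^Lu(s,x)^kdx$. We show that for each fixed $\tau\ge0$,
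$$E\big[1_{\mathcal E}\,|H_{t-\tau}-\Phi(2ak^{-3/2})|\big]\to0.\tag{15}$$
Let $K_\pm=De^{\pm\epsilon\sqrt t}$ and $\delta=2te^{-\epsilon\sqrt t}$. On $\mathcal E$ and for $|x|\le L$, the inequality $u>K_+$ implies $u>2A_\delta u$. By (12) and (13), replacing $u$ by $u\wedge K_+$ in $H_{t-\tau}$ costs $o(1)$ in $L^1(\mathcal E)$.

By (14), replacing $K_+$ by $K_-$ then costs $O(\epsilon)+o(1)$ in $L^1$. The resulting average has mean $\Phi(2ak^{-3/2})+O(\epsilon)+o(1)$. By Lemma 7, its variance is $\preceq(K_-/D)^k\to0$. Letting $\epsilon\downarrow0$ proves (15).

**Step 4: conclusion.** Part (a) is (15) with $k=1$ and $\tau=0$.

For (b), use $\|\varphi_s^2-1_{[-L,L]}\|_1\le C\sqrt t$ and $V\sim2L\int_0^tm_2$. These give
$$\langle X\rangle_t=\int_0^tH_{t-\tau}\,\frac{m_2(t-\tau)}{\int_0^tm_2}\,d\tau+o_{L^1}(1).$$
The weights converge in total variation to $\frac14e^{-\tau/4}d\tau$, and the left side of (15) is at most $2$. So $\langle X\rangle_t\to\Phi(a/\sqrt2)$ in probability. The Dambis–Dubins–Schwarz representation of $X$ gives (b). ∎

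## 9. Proof of Theorem 5

Put $\rho=\lambda/2+1/8$. Then $V=e^{2\rho t+o(t)}$ and
$$\kappa=\sup_{2<p\le3}(p\rho-\gamma(p))-\lambda.$$
This equals $I(\rho)-\lambda$ if $\rho\le\gamma'(3)$, that is, if $\lambda\le23/12$. Otherwise it equals $3\rho-\gamma(3)-\lambda$. These are the stated formulas.

By Theorem 1(b), only a lower bound on $d_{TV}$ is needed. Divide $[-L,L]$ into $n$ intervals of equal length $\ell\in[2R,4R]$. Let $\tilde Y_j$ be the integral of $\tilde u(t,\cdot)$ over the $j$th interval. These variables are nonnegative and 1-dependent, with mean $\ell$.

**Case $\rho\le\gamma'(3)$.** By (5),
$$q:=P(\tilde Y_j>2t\sqrt V)=e^{-I(\rho)t+o(t)}.$$
The sum $T_j=V^{-1/2}\sum_{|i-j|>1}(\tilde Y_i-\ell)$ is independent of $\tilde Y_j$ and has $L^2$ norm $1+o(1)$. Hence $P(T_j\ge-2)\ge1/2$.

If $\tilde Y_j>2t\sqrt V$ and $T_j\ge-2$, then $\tilde F_t>t+1$. Bonferroni's inequality over even $j$ gives
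$$P(\tilde F_t>t+1)\ge\lfloor n/2\rfloor q/2-(nq)^2=e^{-\kappa t+o(t)}.$$
Both $F_t-\tilde F_t$ and $P(\mathcal N>t)$ are negligible, so the lower bound follows.

**Case $\rho>\gamma'(3)$.** The mixed moment $E(\tilde Y_i-\ell)(\tilde Y_j-\ell)(\tilde Y_k-\ell)$ vanishes unless the three indices lie within distance $2$ of each other. It is always at least $E\tilde Y_i\tilde Y_j\tilde Y_k-3\ell E\tilde Y_1^2$. By Lemma 9,
$$E\tilde F_t^3\ge nV^{-3/2}\big(E\tilde Y_1^3-C\ell E\tilde Y_1^2\big)=e^{-\kappa t+o(t)}.$$

Choose $p>3$ with $p\rho-\gamma(p)>3\rho-\gamma(3)$. The Fuk–Nagaev inequality [N] states that, for independent centered variables,
$$P\Big(\Big|\sum\xi_j\Big|>x\Big)\le C_px^{-p}\sum E|\xi_j|^p+2\exp\Big(-c_px^2\Big/\sum E\xi_j^2\Big).$$
Applying it to the even and the odd blocks gives
$$P(|\tilde F_t|>x)\le e^{-(\kappa+c)t}x^{-p}+4e^{-cx^2/t^2}.$$
Thus $E[|\tilde F_t|^3;|\tilde F_t|>t^2]\le e^{-(\kappa+c')t}$.

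Let $g(x)$ be $x^3$ truncated at $\pm t^6$. Then $Eg(F_t)\ge e^{-\kappa t+o(t)}$, while $Eg(\mathcal N)=0$. Therefore
$$d_{TV}(F_t,\mathcal N)\ge\frac{Eg(F_t)}{2t^6}\ge e^{-\kappa t+o(t)}.\qquad∎$$
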